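# An exact formula for near BPS junctions of Wilson lines in $\mathcal N=4$ super Yang-Mills

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the exact formula for the near BPS cusp, whose small angle limit is the Bremsstrahlung function, to a junction of any number of Wilson lines. For arbitrary directions, the first order anomalous dimension matrix is a logarithmic derivative of the matrix of norms of the BPS junctions. For coplanar lines we compute these norms as a Gaussian average of a single matrix exponential. The result holds for every coupling, gauge group and choice of representations, and extends to junctions with BPS scalars inserted. We evaluate it in closed form for the $SU(N)$ baryon vertex and recover the near BPS part of the two loop three line correlation.

## 1 Introduction

The subject of this paper is the point where $m$ locally BPS Wilson lines meet. The $j$-th line is the ray

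$$W_j=P\exp\int_0^\infty ds\,\big(i\,v_j\cdot A+n_j\cdot\Phi\big)(s v_j),\qquad v_j\in S^3,\quad n_j\in S^5 ,\tag{1}$$

in a representation $R_j$ of the gauge group $G$. The rays are joined by an invariant tensor $c$ in $V=R_1\otimes\dots\otimes R_m$. Renormalization mixes these tensors, so the anomalous dimension $\Gamma$ is a matrix. It is the soft anomalous dimension of $m$ heavy particles, and also the Hamiltonian for the lowest states of $m$ static quarks on $S^3$. We define $\cos\phi_{ij}=-v_i\cdot v_j$ and $\cos\theta_{ij}=-n_i\cdot n_j$.

For $m=2$, Correa, Henn, Maldacena and Sever [1] found, to first order in $\theta-\phi$,

$$\Gamma=-\tfrac12(\theta-\phi)\,\partial_\phi\log W_R\big(\lambda(1-\phi^2/\pi^2)\big),\tag{2}$$

where $W_R(\lambda)$ is the circular Wilson loop. At small angles this gives the Bremsstrahlung function $B=\frac1{2\pi^2}\lambda\partial_\lambda\log W_R$.

We generalize (2) to all $m$. Identify spacetime with four of the six scalar directions. The junction is BPS when $n_j=v_j$ [2]. Let $\mathcal G(v)$ be the matrix of inner products of the BPS junction states. We will show that, for arbitrary directions,

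$$\boxed{\ \Gamma=-\frac12\,\mathcal G^{-1}\sum_j (n_j-v_j)\cdot\frac{\partial\mathcal G}{\partial v_j}+O\big((n-v)^2\big).\ }\tag{3}$$

Now let the rays lie in a plane, at angles $\psi_1<\dots<\psi_m<\psi_1+2\pi$. Then we compute $\mathcal G$ exactly:

$$\boxed{\ \mathcal G(c',c)=\Big\langle\, c'^\dagger\exp\Big(\sum_j\psi_jK_j\Big)\,c\,\Big\rangle,\qquad K_j=2i\,a\cdot H_j+4\pi\kappa\Big(\sum_{k>j}r_{jk}-\sum_{i<j}r_{ij}\Big).\ }\tag{4}$$

Here $\kappa=g^2/4\pi^2$, with $g$ the Yang-Mills coupling. The brackets are the eigenvalue integral of the Gaussian matrix model, and $r$ is the classical $r$-matrix:

$$\langle f\rangle=\frac{\int da\,\prod_{\alpha>0}(\alpha\cdot a)^2\,e^{-a^2/\kappa}f(a)}{\int da\,\prod_{\alpha>0}(\alpha\cdot a)^2\,e^{-a^2/\kappa}},\qquad r_{ij}=\tfrac12H_i\cdot H_j+\sum_{\alpha>0}E_{-\alpha,i}\,E_{\alpha,j}.\tag{5}$$

A line index shows on which factor of $V$ a generator acts. We normalize $[E_\alpha,E_{-\alpha}]=\alpha\cdot H$, so that $r_{ij}+r_{ji}=T_i\cdot T_j$. For $U(N)$, ${\rm tr}\,T^aT^b=\frac12\delta^{ab}$ and $\lambda=g^2N$. The integral has only ${\rm rank}\,G$ variables, however many lines there are. It is entire in the angles, so it can be continued to Lorentzian signature.

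The closest earlier results are the following.

* **Two lines.** The Bremsstrahlung function is known for general representations [3]. Scalars at the cusp were treated by integrability in the planar limit [4], and by localization and Gram-Schmidt orthogonalization in [5]. Higher orders in $\theta-\phi$ are known at finite coupling in the planar theory [6].
* **Two crossing lines.** Giombi and Komatsu [7] obtained the near BPS $2\times2$ anomalous dimension of two crossing fundamental $U(N)$ lines from the two point function of intersections. This is the only exact finite $N$ result with more than two rays that we know of. It is the case of (3), (4) with four pairwise opposite rays.
* **General junctions.** These have been studied in perturbation theory. The two loop matrix is known [8], and Henn recently computed the three loop result for three lines [9].

Our derivation has two inputs besides supersymmetry. First, we assume that no unprotected state is accidentally degenerate with the BPS states, which is true to all orders in perturbation theory. Second, (4) uses the reduction of the 1/8 BPS sector to two dimensional Yang-Mills theory [10, 11, 12], stated in section 3.1. The same reduction underlies [1, 5, 7]. Its derivation in [11] leaves a one loop determinant unevaluated, and (4) shares this status. Equation (3) does not use it.

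## 2 Relating $\Gamma$ to the norm of the BPS junction

There are two steps. We first write $\Gamma$ as the expectation value of a scalar on the lines. We then compute this expectation value by splitting a rotation of one line into three pieces, two of which have no effect.

### 2.1 Relating $\Gamma$ to the one point function of the scalar

A line whose scalar coupling equals its unit tangent is a holonomy of $\mathcal A_\mu=A_\mu-i\Phi_\mu$. There is a nilpotent Poincaré supercharge $Q$ that annihilates $\mathcal A$, and the curvature of $\mathcal A$ is $Q$-exact [2, 13]. Deforming a network of such lines therefore changes it by a $Q$-exact operator.

We use the bare junction in a regulator that preserves $Q$, such as dimensional reduction. The last statement then also covers deformations that change the directions of the lines at the junction.

Pass to the cylinder by $x=e^\tau v$. The rays become static lines, and they preserve both $Q$ and $Q^\dagger$, with

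$$\{Q,Q^\dagger\}\propto D-\mathsf R .\tag{6}$$

Here $D$ is the dilatation and $\mathsf R$ is the charge under which $Z=\Phi_5+i\Phi_6$ has charge one.

At zero coupling the states with $D=\mathsf R=L$ are polynomials of degree $L$ in $Z$, contracted with invariant tensors. All of them are bosonic. Since $Q$ can lift states only in boson-fermion pairs, they keep $D=\mathsf R$ in the interacting theory and are annihilated by $Q$ and $Q^\dagger$.

In particular each invariant tensor $c$ gives a state $|c\rangle$ of zero energy. The matrix $\mathcal G(c',c)=\langle c'|c\rangle$ is the expectation value on $S^4$ of $m$ meridians joined by $c$ at one pole and by $c'^\dagger$ at the other. By reflection positivity it is Hermitian and positive.

Changing $n_j$ away from $v_j$ inserts $\int d\tau\,(n_j-v_j)\cdot\Phi_j$, where $\Phi_j$ is the scalar on line $j$. The components $\Phi_5,\Phi_6$ carry $\mathsf R$ charge and do not contribute at first order. Degenerate perturbation theory gives

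$$\langle c'|\Gamma|c\rangle=-\sum_j(n_j-v_j)\cdot\langle c'|\Phi_j|c\rangle .\tag{7}$$

The matrix elements on the right do not depend on $\tau$, because the two states have the same energy.

### 2.2 Relating the one point function to $\partial\mathcal G$

Take a unit vector $e$ orthogonal to $v_j$. Let $\sigma(\tau)$ be a smooth function equal to one for $\tau\ll0$ and to zero for $\tau\gg0$. We consider deformations of line $j$ to first order in $\epsilon$.

The curve $x=e^\tau(v_j+\epsilon\sigma e)$ has unit tangent $v_j+\epsilon(\sigma+\sigma')e$. Hence

$$(\delta v_j,\delta n_j)=\epsilon e\,(\sigma,\ \sigma+\sigma')\tag{8}$$

is a $Q$-exact deformation. It leaves the junction at $\tau=+\infty$ alone, and $\langle c'|Q=0$. So it does not change the expectation value of the network.

Hermitian conjugation reflects $\tau$ and keeps the scalar couplings. It takes a deformation $(f,f+f')$ to one of the form $(\tilde f,\tilde f-\tilde f')$, with $\tilde f(\tau)=f(-\tau)$. It follows that

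$$(\delta v_j,\delta n_j)=\epsilon e\,(1-\sigma,\ 1-\sigma+\sigma')\tag{9}$$

has no effect either.

The sum of (8) and (9) is $\epsilon e\,(1,\,1+2\sigma')$. This is a rigid rotation of the line and its scalar coupling, plus an insertion of $2\epsilon\int d\tau\,\sigma'\,e\cdot\Phi_j$. The rigid rotation differentiates $\mathcal G$. Since $\int d\tau\,\sigma'=-1$, we get

$$\langle c'|\,e\cdot\Phi_j\,|c\rangle=\frac12\,e\cdot\frac{\partial}{\partial v_j}\,\mathcal G(c',c).\tag{10}$$

Equations (7) and (10) give (3).

This has a consequence even where $\mathcal G$ is unknown. Let $v^A$ be coordinates on $(S^3)^m$ and write $\Gamma=(n-v)^A\Gamma_A$. Since $-2\Gamma_A=\mathcal G^{-1}\partial_A\mathcal G$ is a flat connection,

$$\partial_A\Gamma_B-\partial_B\Gamma_A=2[\Gamma_A,\Gamma_B]\tag{11}$$

at all loop orders. If there is a single invariant tensor, the near BPS coefficients form a gradient.

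## 3 The norm of a coplanar junction

### 3.1 Relating the norm to two dimensional Yang-Mills

The plane of the rays becomes a two sphere in $S^4$, with points

$$\vec x=({\rm sech}\,\tau\cos\psi,\ {\rm sech}\,\tau\sin\psi,\ \tanh\tau).\tag{12}$$

Consider lines on this sphere that couple to $\vec\Phi=(\Phi_1,\Phi_2,\Phi_3)$ through $\vec x\times\dot{\vec x}$, with $\dot{\vec x}$ the unit tangent. Consider also the local field $\tilde\Phi=\vec x\cdot\vec\Phi+i\Phi_4$.

The statement we take from [10, 11, 12] is this. Gauge invariant correlators of these lines and of $\tilde\Phi$ equal those of two dimensional Yang-Mills theory in the zero instanton sector, with $\tilde\Phi$ proportional to the field strength. A face of area $A$ carrying a representation with Casimir $C$ has weight $e^{g^2AC/4\pi}$. One computes for $g^2<0$, keeps the zero instanton term, and continues to $g^2>0$.

On the meridian at angle $\psi$ the scalar coupling is $(\sin\psi,-\cos\psi,0)$. After a fixed rotation of the scalars this is $n_j=v_j$. So $\mathcal G$ is a network of $m$ meridians in the two dimensional theory. The face between lines $k$ and $k+1$ has weight $e^{t_kC}$, where

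$$t_k=2\pi\kappa\,(\psi_{k+1}-\psi_k),\qquad \psi_{m+1}=\psi_1+2\pi,\qquad \sum_kt_k=g^2 .\tag{13}$$

Treat $\psi$ as time. The states are functions of the holonomy $U$ along a meridian, and the standard heat kernel solution [14] gives

$$\mathcal G\propto{\rm Tr}_{L^2(G)}\ c'^\dagger\,e^{t_mJ^2}R_m(U)\cdots e^{t_1J^2}R_1(U)\,c .\tag{14}$$

Here $J^a$ is the electric field at the junction, defined by $J^aR(U)=R(U)(J^a+T^a)$.

Move all the matrices $R_j(U)$ to the left. Their product acts trivially on $c'^\dagger$. The $k$-th exponent becomes $t_k(J+S_k)^2$, with $S_k=T_1+\dots+T_k$. These nested Casimirs commute with each other and with $J^2$, and $S_mc=0$.

The space $L^2(G)$ contains each irreducible representation $V_\Lambda$ with multiplicity $d_\Lambda=\dim V_\Lambda$. Therefore

$$\mathcal G\propto\sum_\Lambda d_\Lambda\,e^{g^2C_\Lambda}\,{\rm tr}_{V_\Lambda}\big(c'^\dagger e^Xc\big),\qquad X=\sum_{k<m}t_k\,(2J\cdot S_k+S_k^2).\tag{15}$$

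### 3.2 Reducing the trace to the zero weight space

The operator $X$ commutes with the total generators $J+S_m$. Hence $c'^\dagger e^Xc$ commutes with $J$, and it is a number on $V_\Lambda$. We evaluate this number on the highest weight state $|\Lambda\rangle$.

The vector $|\Lambda\rangle\otimes c$ has weight $\Lambda$ and is killed by the total raising operators. These properties are preserved by $X$. For any vector $w$ that has them, define the leading component $w_0=\langle\Lambda|w$. It lies in the zero weight subspace $V[0]$ of $V$.

We have $\langle\Lambda|J_{-\alpha}=0$ and $J_\alpha w=-S_{m,\alpha}w$ for $\alpha>0$. With $H_{(k)}=H_1+\dots+H_k$ and $\rho$ the Weyl vector, this gives

$$\begin{aligned}\langle\Lambda|\,J\cdot S_k\,w&=\Big(\Lambda\cdot H_{(k)}-\sum_{\alpha>0}S_{k,-\alpha}S_{m,\alpha}\Big)w_0,\\ \langle\Lambda|\,S_k^2\,w&=\Big(H_{(k)}^2+2\rho\cdot H_{(k)}+2\sum_{\alpha>0}S_{k,-\alpha}S_{k,\alpha}\Big)w_0 .\end{aligned}\tag{16}$$

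On $V[0]$ we also have $H_{(k)}^2=-\sum_{i\le k<j}H_i\cdot H_j$. Setting $\ell=\Lambda+\rho$, we find that $2J\cdot S_k+S_k^2$ acts on leading components as

$$2\,\ell\cdot H_{(k)}-2\sum_{i\le k<j}r_{ij}.\tag{17}$$

Multiply by $t_k$, sum over $k$ and use $H_{(m)}=0$. Then $X$ acts as

$$\hat X(\ell)=-4\pi\kappa\Big[\sum_j\psi_j\,\ell\cdot H_j+\sum_{i<j}(\psi_j-\psi_i)\,r_{ij}\Big].\tag{18}$$

The trace in (15) is thus $d_\Lambda F(\ell)$, with $F(\ell)=c'^\dagger e^{\hat X(\ell)}c$.

Each term in the expansion of $F$ is the eigenvalue of a central element of the enveloping algebra, so $F$ is Weyl invariant. Also $d_\Lambda\propto\prod_{\alpha>0}\alpha\cdot\ell$ and $C_\Lambda=\ell^2-\rho^2$. The sum in (15) therefore extends to the whole lattice of values of $\ell$.

After Poisson resummation, the zero instanton term replaces this sum by an integral. The function $F$ is entire and grows at most exponentially, so the continuation to $g^2>0$ just rotates the contour to $\ell=-ia/2\pi\kappa$. This gives $e^{g^2\ell^2}=e^{-a^2/\kappa}$ and $\hat X=\sum_j\psi_jK_j$. Dividing by the same integral without lines, we obtain (4).

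The $K_j$ commute on $V[0]$. Indeed, (17) equals $-\frac1{2\pi\kappa}\sum_{j\le k}K_j$. These partial sums represent commuting Casimirs, and for large $\Lambda$ every vector of $V[0]$ is a leading component. The commutators are polynomial in $\ell$, so they vanish identically.

Let the scalar couplings lie in the plane, at angles $\theta_j$. Then (3) becomes

$$\Gamma=-\frac12\sum_j(\theta_j-\psi_j)\ \mathcal G^{-1}\big\langle K_j\,e^{\sum_k\psi_kK_k}\big\rangle ,\tag{19}$$

where both matrices are restricted to invariant tensors. Moving a ray or its scalar coupling out of the plane has no first order effect, by the transverse $SO(2)\times SO(4)$ symmetry. So (19) is the complete linear term around any coplanar BPS junction.

The use of leading components and the operators $K_j$ are familiar in representation theory. The $K_j$ are a limit of the Knizhnik-Zamolodchikov-Bernard operators that describe two dimensional Yang-Mills theory with Wilson graphs [15].

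## 4 Near BPS expansion with scalars at the junction

We now treat the states with $D=\mathsf R=L$, including those with multi-trace factors. For coplanar lines the $SO(4)$ symmetry lets us take $Z=\Phi_3-i\Phi_4$. Then $\tilde\Phi$ equals $-Z$ at one pole and $\bar Z$ at the other.

In two dimensions such a junction is an invariant element $u$ of $U(\mathfrak g)\otimes V$, of degree $L$ in $J$. The opposite junction is an invariant $u'$ of $U(\mathfrak g)\otimes V^*$. The electric fields at the two poles are related by conjugation with $U$. This is absorbed by the product of the $R_j(U)$ in (14), up to reorderings of lower degree.

The vector $u|\Lambda\rangle$ is of the type considered in section 3.2. So that calculation gives the pairing

$$M(u',u)=\Big\langle\hat u'\,\exp\Big(\sum_j\psi_jK_j\Big)\,\hat u\Big\rangle,\qquad \hat u=\langle\Lambda|u|\Lambda\rangle,\qquad \hat u'w_0=\langle\Lambda|u'w .\tag{20}$$

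Both $\hat u$ and $\hat u'$ are polynomials in $\Lambda=-ia/2\pi\kappa-\rho$. They are found by normal ordering and using $J_\alpha w=-S_{m,\alpha}w$.

As in [5], the lower degree terms of $u$ and $u'$ are fixed by the orthogonality of states of different charge. Split $M$ into blocks of degree $L$ and of degree less than $L$. Up to a constant, the Gram matrix at charge $L$ is

$$\mathcal G_L=M_{LL}-M_{L<}\,M_{<<}^{-1}\,M_{<L}.\tag{21}$$

To relate this to the dimensions we adapt the contour deformation of [1]. Move line $j$ on the sphere by $\delta\psi=\epsilon\sigma(\tau)$, where $\sigma$ is now any smooth function of compact support. The junctions are unchanged.

From (12), the scalar coupling $\vec x\times\dot{\vec x}$ turns in the plane by $\epsilon(\sigma-\sigma'\tanh\tau)$. It also acquires a component $\epsilon\sigma'\,{\rm sech}\,\tau$ along $\Phi_3$, which has no matrix elements between states of equal charge.

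Let $\mathbb D_j$ be the displacement operator and $\Phi_j$ the scalar that turns the coupling in the plane. Their matrix elements at charge $L$, written $[\,\cdot\,]$, are independent of $\tau$. After an integration by parts, the change of the network is

$$\epsilon\int d\tau\,\sigma\,\Big([\mathbb D_j+\Phi_j]+{\rm sech}^2\tau\,[\Phi_j]\Big).\tag{22}$$

In two dimensions only the areas matter. The deformation sweeps an area $\epsilon\int d\tau\,\sigma\,{\rm sech}^2\tau$, while a rigid rotation by $\epsilon$ sweeps $2\epsilon$. The change is therefore also

$$\frac\epsilon2\,\partial_{\psi_j}\mathcal G_L\int d\tau\,\sigma\,{\rm sech}^2\tau .\tag{23}$$

In (23) the operators $u,u'$ should be held fixed. This makes no difference, since the derivatives of their lower degree terms drop out by orthogonality.

Equating (22) and (23) for all $\sigma$ gives $[\mathbb D_j+\Phi_j]=0$ and $[\Phi_j]=\frac12\partial_{\psi_j}\mathcal G_L$. The dimensions at charge $L$ are thus the eigenvalues of

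$$\Delta_L=L-\frac12\sum_j(\theta_j-\psi_j)\,\mathcal G_L^{-1}\partial_{\psi_j}\mathcal G_L .\tag{24}$$

At $L=0$ this is a second derivation of (19). It does not require the junction to be normalized in the same way in two and four dimensions, since a change of normalization only conjugates $\Delta_L$.

## 5 Three applications

It is convenient to define

$$y_{ij}=\kappa(\pi^2-\phi_{ij}^2),\qquad \xi_{ij}=\frac{\cos\phi_{ij}-\cos\theta_{ij}}{\sin\phi_{ij}}\simeq\theta_{ij}-\phi_{ij}.\tag{25}$$

For two lines, (4) is the two dimensional Wilson loop used in [1], and (19) reduces to (2). Its expansion is [1, 3]

$$\log\mathcal G=C_R\,h(y)+O(\kappa^4),\qquad h(y)=y-\frac{C_A}{12}y^2+\frac{C_A^2}{72}y^3 .\tag{26}$$

### 5.1 The two loop soft anomalous dimension

We first test (3) for lines in arbitrary directions. By non-abelian exponentiation [16], $\log\mathcal G$ contains through two loops only the dipoles $T_i\cdot T_j$ and the structures $if^{abc}T_i^aT_j^bT_k^c$, with real coefficients. The latter are anti-Hermitian, so they cannot contribute.

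The dipole function is fixed by (26). Thus $Y=\log\mathcal G=-\sum_{i<j}T_i\cdot T_j\,h(y_{ij})$ to this order. Using $\mathcal G^{-1}\delta\mathcal G=\delta Y-\frac12[Y,\delta Y]+\dots$, equation (3) gives

$$\Gamma=-\kappa\sum_{i<j}T_i\cdot T_j\,\xi_{ij}\phi_{ij}\Big(1-\frac{C_A}6y_{ij}\Big)+\frac{\kappa^2}2\sum_{(i,j,k)}if^{abc}T_i^aT_j^bT_k^c\ \phi_{ij}^2\,\phi_{ik}\,\xi_{ik}+O(\kappa^3,\xi^2).\tag{27}$$

The second sum runs over ordered triples of distinct lines.

This agrees, in sign and coefficient, with the terms linear in $\xi$ of the Feynman diagram result [8]. That result is written for the present lines in eqs. (7)–(9) of [9], with expansion parameter $\kappa/4$ and Lorentzian angle $i\phi$. Here the three line term has come entirely from a commutator of one loop dipoles.

### 5.2 The baryon vertex

Take $G=SU(N)$ and $N$ fundamental lines joined by the unit normalized tensor $\varepsilon$. The space $V[0]$ has a basis $e_{w(1)}\otimes\dots\otimes e_{w(N)}$ labelled by permutations $w$. Write $2a\cdot H={\rm diag}(p_1,\dots,p_N)$, so that the Gaussian weight is $e^{-\sum p_i^2/2\kappa}$.

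On $V[0]$ we have $r_{ij}=-\frac1{4N}+\tilde r_{ij}$. For $i<j$ the $\tilde r_{ij}$ are strictly triangular in lexicographic order. They obey $\tilde r_{ij}+\tilde r_{ji}=\frac12s_{ij}$, where $s_{ij}$ exchanges two lines. Define $\tilde K_j$ by using $\tilde r$ in (4). With $\psi_{ji}=\psi_j-\psi_i$,

$$\mathcal G=e^{\frac{\pi\kappa}N\sum_{i<j}\psi_{ji}}\,\langle f\rangle,\qquad f=\varepsilon^\dagger e^{\sum_j\psi_j\tilde K_j}\varepsilon .\tag{28}$$

The commuting matrices $\tilde K_j$ have joint eigenvalues $ip_{w(j)}$. So for generic $p$ the function $f$ is a sum of $N!$ plane waves.

For $s=s_{j,j+1}$ the definition gives $s\tilde K_js=\tilde K_{j+1}+2\pi\kappa\,s$. Moreover $s$ commutes with $\tilde K_j+\tilde K_{j+1}$ and with the other $\tilde K_l$. Since $s\varepsilon=-\varepsilon$, it follows that

$$(\partial_{j+1}-\partial_j)f=2\pi\kappa\,f\qquad\text{at }\psi_{j+1}=\psi_j .\tag{29}$$

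This is the boundary condition of the Lieb-Liniger gas, and the relations above are those of its Hecke algebra [17]. It fixes the ratios of the plane wave coefficients. With $f(0)=1$ we get the Bethe wave function

$$f=\frac1{N!}\sum_w\ \prod_{i<j}\Big(1-\frac{2\pi i\kappa}{p_{w(j)}-p_{w(i)}}\Big)\,e^{i\sum_jp_{w(j)}\psi_j}.\tag{30}$$

All $N!$ terms have the same average, and the Vandermonde factor cancels the poles. Completing the square, we find

$$\mathcal G=\frac{e^{\frac1{2N}\sum_{i<j}y_{ij}}}{\prod_{k=1}^Nk!}\ \mathbb E\prod_{i<j}\big(z_j-z_i+i\sqrt\kappa\,\psi_{ji}\big)\big(z_j-z_i+i\sqrt\kappa\,(\psi_{ji}-2\pi)\big),\tag{31}$$

where the $z_i$ are independent standard Gaussian variables. This is an exponential times a polynomial in $\kappa$ of degree $N(N-1)/2$. The anomalous dimension of the baryon is $-\frac12\sum_j(\theta_j-\psi_j)\partial_j\log\mathcal G$. Letting groups of lines coincide gives the corresponding junctions of antisymmetric representations.

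For $N=2$, (31) gives $\mathcal G=(1+y/2)\,e^{y/4}$, the known $SU(2)$ loop. This case also provides a test of (24). At $L=1$ the operator is proportional to $J\cdot T_1\,\varepsilon$. Insertions of it are generated by derivatives with respect to the angle, so (21) gives $\mathcal G_1\propto\mathcal G\,\partial_\phi^2\log\mathcal G$. Expanding,

$$\log\mathcal G_1=\text{const}-\tfrac14y+O(\kappa^2).$$

This is the correct one loop exchange, because $T_1\cdot T_2=+\frac14$ when the two lines form a triplet.

For $N=3$ let $\delta_1,\delta_2,\delta_3$ be the angles between neighbouring rays, with $\sum_k\delta_k=2\pi$, and let $y_k=\kappa\delta_k(2\pi-\delta_k)$. The product in (31) is

$$\prod_k\big(u_k^2-2i\sqrt\kappa\,(\pi-\delta_k)\,u_k+y_k\big),$$

where the $u_k$ are the cyclic differences of the $z_i$. For distinct indices the moments we need are

$$\mathbb E\,u_k^2=2,\quad \mathbb E\,u_ku_l=-1,\quad \mathbb E\,u_k^2u_l^2=6,\quad \mathbb E\,u_k^2u_lu_n=0,\quad \mathbb E\,u_1^2u_2^2u_3^2=12 .$$

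They give

$$\mathcal G_{SU(3)}=e^{b_1/3}\Big[1+b_1+\frac{b_1^2+2b_2}6+\frac{b_1b_2-b_3}{12}\Big],\tag{32}$$

$$b_1=\kappa(\delta_1\delta_2+\delta_2\delta_3+\delta_3\delta_1),\qquad b_2=2\pi\kappa^2\,\delta_1\delta_2\delta_3,\qquad b_3=\kappa^3(\delta_1\delta_2\delta_3)^2 .$$

When one angle vanishes this becomes $(1+y+y^2/6)\,e^{y/3}$, the fundamental $SU(3)$ loop, as it should.

### 5.3 Three lines at three loops

We have $\sum_ky_k=2b_1$, $\sum_{k<l}y_ky_l=b_1^2+b_2$ and $y_1y_2y_3=b_1b_2-b_3$. With these, the expansion of (32) is

$$\log\mathcal G_{SU(3)}=\frac23\sum_kh(y_k)+\frac{\kappa^3}6(\delta_1\delta_2\delta_3)^2+O(\kappa^4),\tag{33}$$

with $C_A=3$. The first term is the sum of dipoles, since $T_i\cdot T_j=-\frac23$. Its two loop part agrees with section 5.1, which was derived without using (4) for three lines. The second term is the first true three body force.

For three lines in a singlet, in any representations, the three loop correction to the dipole sum has the form $(\kappa/4)^3\,\mathbf Q\,H$ [9]. Here $H$ is a universal function of the angles and

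$$\mathbf Q=\tfrac12f^{abe}f^{cde}\{T_1^a,T_1^c\}\,T_2^bT_3^d=-\tfrac12\big\{[T_1^e,T_1\cdot T_2],\,[T_1^e,T_1\cdot T_3]\big\}.\tag{34}$$

For fundamentals, $[T_1^e,T_1\cdot T_j]=\frac12(T_1^e-T_j^e)s_{1j}$. On the $SU(3)$ baryon this gives $\mathbf Q=-\frac14(T_1-T_2)\cdot(T_2-T_3)=\frac12$. Then (33) determines, for coplanar lines,

$$H=-\frac{32}3\sum_j(\theta_j-\psi_j)\,\frac{\partial}{\partial\psi_j}(\delta_1\delta_2\delta_3)^2+O\big((\theta-\psi)^2\big).\tag{35}$$

At generic angles the terms linear in $\xi$ found in [9] involve polylogarithms of depth two. According to (35), the combination that governs tilts within the plane collapses to a polynomial. According to (11), the coefficients of $\xi_{12},\xi_{13},\xi_{23}$ in $H$ form a gradient for all angles. Both statements are predictions: we have not compared them with the ancillary files of [9].

## 6 Conclusions

The formula of [1] for a near BPS cusp is the two line case of a formula for arbitrary junctions. The Wilson loop is replaced by the Gram matrix of the BPS junction states, and its logarithmic derivative by a flat connection. For coplanar lines this matrix is the Gaussian average (4). Equation (24) extends the result to all states built from the scalar $Z$, at finite $N$ and finite coupling.

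Two problems remain open. For lines that are not coplanar, (3) and (11) hold, but we have determined $\mathcal G$ only through two loops. We have also not computed the second order in the deviation from the BPS locus, which for two lines is known at finite coupling in the planar limit [6].
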